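# Higher order trace formulas for contractions hold whenever the remainder is trace class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge2$. We prove that the $n$th order trace formula for contractions holds for every function with bounded $n$th derivative whose Taylor remainder is trace class along the given path. If the remainder is not trace class, the formula still holds for a regularized trace. This identifies the maximal class of admissible functions in every order. We also show that the remainder is trace class if the $n$th derivative has modulus of continuity $O((\log\log\frac1t)^{-\alpha})$ with $\alpha>1$, and that this fails for $\alpha<1$. For analytic functions, the trace formula and the sufficient condition hold for arbitrary pairs of contractions with difference in $S_n$.

## 1. Introduction

Throughout, $n\ge2$, Hilbert spaces are separable, and $S_p$ is the Schatten class. For a function $f$ on $\mathbb T$ we write $\partial f=\frac d{dt}f(e^{it})$, and $f^{(k)}$ for derivatives in $z$. Let $\mathcal W$ be the space of $f$ with $\partial^nf\in L^\infty$ in the distributional sense, normed by $\|f\|_{\mathcal W}=\|f\|_\infty+\|\partial^nf\|_\infty$. Let $\mathcal W_+=\mathcal W\cap H^\infty$. Both lie in
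$$\mathcal A=\Big\{f:\ \sum_k|k|^{n-1}|\hat f(k)|<\infty\Big\}.$$
For a contraction $T$ put $f(T)=\sum_{k\ge0}\hat f(k)T^k+\sum_{k>0}\hat f(-k)T^{*k}$.

An *$S_n$-path* is a norm-$C^n$ path of contractions $(T_s)_{0\le s\le1}$ such that $s\mapsto T_s^{(k)}$ is continuous into $S_{n/k}$ for $1\le k\le n$. Its *size* is $\max_{k,s}\|T_s^{(k)}\|_{n/k}^{1/k}$. The main examples are the *multiplicative path* $e^{isB}T_0$ with $B=B^*\in S_n$, and the *linear path* $T_0+s(T_1-T_0)$ with $T_1-T_0\in S_n$. For $f\in\mathcal A$, termwise differentiation defines the remainder
$$R(f)=f(T_1)-\sum_{k=0}^{n-1}\frac1{k!}\frac{d^k}{ds^k}\Big|_{s=0}f(T_s),$$
and $\|R(f)\|\le C\sum|k|^{n-1}|\hat f(k)|$.

### Known results

* For multiplicative paths, Chattopadhyay, Pradhan and Skripka [4, Theorem 3.5] proved that $R(f)\in S_1$ and $\operatorname{Tr}R(f)=\sum_{k=1}^n\int_{\mathbb T} f^{(k)}\eta_k\,dz$, with $\eta_k\in L^1$, for $f\in\mathfrak F_n$. The class $\mathfrak F_n\subset\mathcal W$ consists of the $n$ times differentiable $f$ whose divided difference has the form $f^{[n]}(z_0,\dots,z_n)=\int\prod_ia_i(z_i,x)\,d\nu(x)$ with $\int\prod_i\|a_i(\cdot,x)\|_\infty\,d|\nu|(x)<\infty$.
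* For linear paths and analytic polynomials, the trace formula is due to Potapov and Sukochev [12] for $n=2$, and to Potapov, Skripka and Sukochev [10] for $n\ge3$.
* For $n=2$, Chattopadhyay, Coine, Giri and Pradhan [2] enlarged both function classes using factorization conditions on $f^{[2]}$.
* For $f\in C^n$ the remainder need not be trace class [5, 11].
* In order one, the maximal class of admissible functions is the operator Lipschitz class (Peller [8]; see [6] for contractions). For $n\ge2$, the determination of the optimal class is recorded as open in the introduction of [3].

### New results

We treat two settings, each with a function space $\mathcal X$ and a size $\rho$.

**(U)** $T_s$ is the compression to $\mathcal H$ of an $S_n$-path of unitaries $J_s$ on $\mathcal H\oplus\mathcal E$ of size $\rho$, and $\mathcal X=\mathcal W$.

**(C)** $T_s$ is an arbitrary $S_n$-path on $\mathcal H$ of size $\rho$, and $\mathcal X=\mathcal W_+$.

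Every multiplicative path is of type (U), with $\rho=\|B\|_n$. Indeed, take $J_s=(e^{isB}\oplus I)J(T_0)$, where
$$J(T)=\begin{pmatrix}T&(I-TT^*)^{1/2}\\(I-T^*T)^{1/2}&-T^*\end{pmatrix}.$$

**Theorem A.** *Assume (U) or (C). There is $\eta\in L^1(\mathbb T)$ with $\|\eta\|_1\le C_n\rho^n$ such that the functional $\ell(f)=\int_0^{2\pi}\partial^nf\,\eta\,dt$ has the following properties.*

1. *If $f\in\mathcal X$ and $R(f)\in S_1$, then $\operatorname{Tr}R(f)=\ell(f)$.*
2. *There is a sequence $0\le X_M\le I$, independent of $f$ and converging strongly to $I$, such that $X_MR(f)\in S_1$ for every $f\in\mathcal X$, and $\operatorname{Tr}X_MR(f)\to\ell(f)$ uniformly on the unit ball of $\mathcal X$.*

Part 1 assumes trace class membership only for the one path under consideration.

**Theorem B (the maximal class).** *For $f\in\mathcal A$ the following are equivalent.*

1. *$f\in\mathcal W$, and for every path of type (U) we have $R(f)\in S_1$ and $\operatorname{Tr}R(f)=\ell(f)$.*
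2. *$R(f)\in S_1$ for every multiplicative path of unitaries.*
3. *$f^{[n]}$ is a Schur multiplier $S_n\times\dots\times S_n\to S_1$. That is, there is $C$ such that, for all pairwise disjoint finite sets $Z_0,\dots,Z_n\subset\mathbb T$ and all $Z_{i-1}\times Z_i$ matrices $V_i$,*
$$\Big\|\Big[\sum_{z_1,\dots,z_{n-1}}f^{[n]}(z_0,\dots,z_n)\prod_{i=1}^nV_i(z_{i-1},z_i)\Big]_{z_0,z_n}\Big\|_1\le C\prod_i\|V_i\|_n .$$

Call this class $\mathcal M_n$. It is the largest class for which the trace formula holds along all multiplicative paths. In particular, $\mathfrak F_n\subset\mathcal M_n$.

**Theorem C.** *For $f\in C^n(\mathbb T)$ let $\omega_f$ be the modulus of continuity of $\partial^nf$.*

1. *Assume (U) or (C), let $f\in\mathcal X\cap C^n$, and suppose that*
$$\int_0^{1/2}\frac{\omega_f(t)}{t\log(1/t)}\,dt<\infty.$$
*Then $R(f)\in S_1$ and $\operatorname{Tr}R(f)=\ell(f)$. This applies if $\omega_f(t)=O((\log\log\frac1t)^{-\alpha})$ with $\alpha>1$.*
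2. *For each $0<\alpha<1$ there is $f\notin\mathcal M_n$ with $\omega_f(t)=O((\log\log\frac1t)^{-\alpha})$.*
3. *There is $f\notin\mathfrak F_n$ with $\omega_f(t)=O((\log\frac1t)^{-1/2})$. Hence $\mathfrak F_n\subsetneq\mathcal M_n$ for every $n\ge2$.*

We do not decide the endpoint $\alpha=1$. For $n=2$ we do not claim that the functions in Theorem C(1) lie outside the factorization class of [2]. Section 8 gives consequences for non-analytic functions along linear paths, and for dissipative and self-adjoint operators.

## 2. Multiple operator integrals

Let $g$ be a trigonometric polynomial, write $g^{[k]}=\sum_ac_az_0^{a_0}\cdots z_k^{a_k}$, and for unitaries $U_i$ put
$$\Gamma_g^{U_0,\dots,U_k}(V_1,\dots,V_k)=\sum_ac_aU_0^{a_0}V_1U_1^{a_1}\cdots V_kU_k^{a_k}.$$
For analytic $g$ this makes sense for any bounded operators $U_i$. We omit the superscripts when they are clear. Explicitly,
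$$(z^m)^{[k]}=\sum_{\substack{a_i\ge0\\ \sum a_i=m-k}}z^a\quad(m\ge0),\qquad (z^m)^{[k]}=(-1)^k\sum_{\substack{a_i\le-1\\ \sum a_i=m-k}}z^a\quad(m<0).\tag{1}$$

We use three known estimates, uniform in the unitaries.

**(E1)** (Peller [7, §4].) If $\deg g\le d$, $d\ge1$, $1\le p,p_i\le\infty$ and $\frac1p=\sum\frac1{p_i}$, then
$$\|\Gamma_g(V_1,\dots,V_k)\|_p\le C_kd^k\|g\|_\infty\prod\|V_i\|_{p_i}.$$

**(E2)** (Potapov–Skripka–Sukochev [9, Theorem 5.3]; see [3, §2] and [4, Theorem 2.3(ii)].) If $U_n=U_0$, $1<p_i<\infty$ and $\sum\frac1{p_i}=1$, then
$$|\operatorname{Tr}\Gamma_g(V_1,\dots,V_n)|\le C_{p_1,\dots,p_n}\|g\|_{\mathcal W}\prod\|V_i\|_{p_i}.$$

**(E3)** (Caspers–Reimann [1].) If $1<p\le2$, then
$$\|\Gamma_g(V_1,\dots,V_n)\|_p\le \frac{C_n}{p-1}\|g\|_{\mathcal W}\prod\|V_i\|_{np}.$$

For fixed $p$, (E3) is already in [9]. The dependence on $p$ is needed only for Theorem C(1).

The papers [1, 9] work on the real line, with $\|G^{(n)}\|_\infty$ for a function $G$ in place of $\|g\|_{\mathcal W}$. Here is the transfer. Since $\Gamma_g$ is a finite sum, we may approximate the $V_i$ by finite rank operators and the $U_i$ by unitaries with finite spectrum. So it suffices to treat diagonal matrices $U_i$, and we may perturb all eigenvalues to be distinct. We call this *reduction to matrices*. A bound for a continuous Schur symbol on $L^2(\mathbb R)$ passes to matrices by testing on indicators of short intervals.

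Cut $\mathbb T$ into $n+2$ equal arcs and restrict each $U_i$ to one of them. In each of the finitely many resulting terms, some arc is unused; rotate its centre to $1$. With $z=\frac{x+i}{x-i}$ and $G(x)=(x-i)^{n-1}g(z)$, the Lagrange formula gives
$$g^{[n]}(z_0,\dots,z_n)=(-2i)^{-n}\,G^{[n]}(x_0,\dots,x_n)\prod_k(x_k-i).$$
The $x_k$ are bounded in terms of $n$. The diagonal case of this identity gives $\|G^{(n)}\|_\infty\le C\|g\|_{\mathcal W}$. This proves the circle versions.

### Dyadic decomposition

Fix an even $\varphi\in C_c^\infty(-1,1)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-\frac12,\frac12]$. In Sections 2–6 the letters $D,M,N$ denote powers of $2$. Define $f_M$ by $\widehat{f_M}(k)=\varphi(k/M)\hat f(k)$. Then $f_1$ is constant, and
$$\|f_M\|_{\mathcal W}\le C\|f\|_{\mathcal W},\qquad \|f-f_M\|_\infty\le CM^{-n}\|f\|_{\mathcal W}.$$
Also $R(f_M)\to R(f)$ in operator norm for $f\in\mathcal A$.

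A *$D$-atom* is a trigonometric polynomial $g$ with $\deg g\le D$ and $\|g\|_\infty\le D^{-n}$. If $\|f\|_{\mathcal W}\le1$, then $f_D-f_{D/2}$ is a constant multiple of a $D$-atom, the constant depending only on $n$ and $\varphi$.

**Lemma 1.** *Let $g$ be a $D$-atom, $U_0=U_n=U$, $\sum1/p_i=1$ and $\|V_i\|_{p_i}\le1$. Put $K=\Gamma_g(V_1,\dots,V_n)$. Then $\|K\|_1\le C$, and the following hold.*

* *(a) If $V_i$ is replaced by $U_{i-1}W-WU_i$, the resulting operator has trace norm at most $C\|W\|_{p_i}/D$.*
* *(b) $\|[U,K]\|_1\le C/D$.*
* *(c) For bounded $Y$, both $YK-\Gamma_g(YV_1,V_2,\dots,V_n)$ and $KY-\Gamma_g(V_1,\dots,V_{n-1},V_nY)$ have trace norm at most $CD\|[Y,U]\|$.*

*Proof.* The function $(z_i-z_j)g^{[k]}$ equals $g^{[k-1]}$ with $z_j$ omitted, minus $g^{[k-1]}$ with $z_i$ omitted. For $k=n$, this expresses the operators in (a) and (b) through two integrals of order $n-1$. For $k=n+1$ it gives
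$$YK-\Gamma_g(YV_1,V_2,\dots,V_n)=\Gamma_g([Y,U],V_1,\dots,V_n),$$
and a similar identity on the right. Now apply (E1). ∎

By telescoping, for every $a\in\mathbb Z$,
$$A-U_{i-1}^aAU_i^{-a}=U_{i-1}W-WU_i\quad\text{for some $W$ with }\|W\|_p\le|a|\,\|A\|_p.\tag2$$

## 3. Dilation and the spectral shift function

We use a Schäffer-type dilation, as in [4, 6]. Let $\mathcal K=\mathcal H\oplus\bigoplus_{k\in\mathbb Z}\mathcal E_k$, with each $\mathcal E_k$ a copy of $\mathcal E$. Let $Q$ and $P_k$ be the projections onto $\mathcal H$ and $\mathcal E_k$, and put $Q_+=\sum_{k\ge0}P_k$, $Q_-=\sum_{k<0}P_k$. Operators on $\mathcal H$ are extended to $\mathcal K$ by zero.

For a unitary $J$ on $\mathcal H\oplus\mathcal E_0$, let $U_J=(J\oplus I)(I_{\mathcal H}\oplus S)$, where $S$ is the bilateral shift. Then $U_J$ shifts $\mathcal E_k$ to $\mathcal E_{k+1}$ for $k\ne-1$, and maps $\mathcal E_{-1}\oplus\mathcal H$ onto $\mathcal H\oplus\mathcal E_0$. It is triangular with respect to $Q_-,Q,Q_+$. Hence $Qg(U_J)Q=g(T)$, where $T$ is the compression of $J$ to $\mathcal H$.

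In case (U) put $A_s=U_{J_s}$. In case (C) put $A_s=T_s$, $J_0=J(T_0)$ and $J_1=J(T_1)$. In both cases let
$$U=U_{J_0},\qquad U'=U_{J_1},\qquad V=A_1-A_0.$$
Put $W_k=A_0^{(k)}/k!$ for $1\le k<n$, and $W_n=V-\sum_{k<n}W_k$. By Taylor's formula, $W_k\in S_{n/k}$ for all $k\le n$.

For a trigonometric polynomial $g\in\mathcal X$, the recursion for divided differences gives
$$g(A_1)=g(A_0)+\sum_{r=1}^{n-1}\Gamma_g^{A_0,\dots,A_0}(\underbrace{V,\dots,V}_r)+\Gamma_g^{A_0,A_1,A_0,\dots,A_0}(\underbrace{V,\dots,V}_n),$$
and, for $1\le m\le n$,
$$\frac1{m!}\frac{d^m}{ds^m}g(A_s)=\sum_r\sum_{\substack{k_1+\dots+k_r=m\\k_i\ge1}}\Gamma_g^{A_s,\dots,A_s}\Big(\frac{A_s^{(k_1)}}{k_1!},\dots,\frac{A_s^{(k_r)}}{k_r!}\Big).\tag3$$

**In Sections 3–5, $\Gamma_g$ with $n$ arguments and no superscript refers to $(U_0,\dots,U_n)=(U,U',U,\dots,U)$.** Since $n\ge2$, we have $U_0=U_n=U$. Define on $\mathcal K$
$$\mathcal R(g)=\Gamma_g(V,\dots,V)+L(g),\qquad L(g)=\sum_{r=1}^{n-1}\ \sum_{\substack{k_1+\dots+k_r\ge n\\1\le k_i\le n}}\Gamma_g^{U,\dots,U}(W_{k_1},\dots,W_{k_r}).\tag4$$
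For polynomials $g\in\mathcal X$ we have
$$Q\mathcal R(g)Q=R(g),\qquad Q_\pm\mathcal R(g)Q_\pm=0,\qquad P_k\mathcal R(g)=\mathcal R(g)P_k=0\quad(k\ge\deg g).\tag5$$
In case (U), this holds because $\mathcal R(g)$ is the Taylor remainder of $g(U_{J_s})$, while $Q_\pm g(U_J)Q_\pm$, $P_kg(U_J)$ and $g(U_J)P_k$ do not depend on $J$ for $k\ge\deg g$. In case (C), all arguments are supported on $\mathcal H$ and only powers between $0$ and $\deg g$ occur, so (5) follows from the form of $U_J$. In particular, $\operatorname{Tr}\mathcal R(g)=\operatorname{Tr}R(g)$.

Let $\mathcal B$ be the unit ball of $\mathcal X$. Call a linear map $\Psi$ from trigonometric polynomials to $S_1$ *tame* if $\|\Psi(g)\|_1\le C_\Psi/D$ for all $D$ and all $D$-atoms $g$. For such a map,
$$\sup_{f\in\mathcal B,\ N\ge M}\|\Psi(f_N-f_M)\|_1=O(1/M).\tag6$$
Consequently $\{\Psi(f_M):f\in\mathcal B,\ M\ge1\}$ is relatively compact in $S_1$. By (E1), $L$ is tame.

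**Lemma 2.** *For every $\varepsilon>0$ we can write $\mathcal R(g)=\Gamma_g(A,V,\dots,V)+\Psi(g)$, with $\|A\|_n<\varepsilon$ and $\Psi$ tame.*

*Proof.* By Lemma 1(a), it suffices to show that $V$ lies in the $S_n$-closure of $\{UW-WU':W\in S_n\}$.

Suppose $Z\in S_{n/(n-1)}$ annihilates this subspace under the trace pairing. Then $ZU=U'Z$, so the compact operator $Z^*Z$ commutes with $U$. Thus $Z$ has a Schmidt expansion $\sum s_j\langle\cdot,e_j\rangle e_j'$ with $Ue_j=z_je_j$ and $U'e_j'=z_je_j'$.

For an eigenvector $e$ of any $U_J$, the norm $\|P_ke\|$ is constant for $k\ge0$ and constant for $k<0$. Hence $e\in\mathcal H$. Since $V$ is either $U'-U$ or $Q(U'-U)Q$, we get $\langle Ve_j',e_j\rangle=\langle(U'-U)e_j',e_j\rangle=0$. Therefore $\operatorname{Tr}ZV=0$, and the Hahn–Banach theorem finishes the proof. ∎

**Construction of $\eta$.** For polynomials $g\in\mathcal X$,
$$|\operatorname{Tr}R(g)|\le C_n\rho^n\|g\|_{\mathcal W}.\tag7$$
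To see this, use the integral form of Taylor's remainder and (3) with $m=n$. Apply (E2) to the term $r=n$, and apply (E1) atom by atom to the terms $r<n$. In case (C), first replace $T_s$ by $U_{J(T_s)}$; by cyclicity, this does not change the traces.

Put $\ell_M(f)=\operatorname{Tr}R(f_M)$. By Lemma 2, (E2) and (6), the sequence $(\ell_M)$ is Cauchy in $\mathcal X^*$. Each $\ell_M$ vanishes on constants, so $\ell_M(f)=\int\partial^nf\,\eta_M\,dt$ for a trigonometric polynomial $\eta_M$.

The space $\partial^n\mathcal X$ consists of the mean zero functions in $L^\infty$ or in $H^\infty$. It is weak\* closed, hence is the dual of a quotient of $L^1$, and $(\eta_M)$ is Cauchy in that quotient. Lifting the limit and using (7), we obtain $\eta\in L^1$ with $\|\eta\|_1\le C_n\rho^n$ and
$$\sup_{f\in\mathcal B}|\operatorname{Tr}R(f_M)-\ell(f)|\to0.\tag8$$

We do not know that $R(f_M)\to R(f)$ in $S_1$, even when $R(f)\in S_1$. The next two sections provide a substitute for this convergence.

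## 4. Two estimates involving wandering subspaces

For $k\in\mathbb Z$ put $\pi_k^+=U^kP_0U^{-k}$ and $\pi_k^-=U^{k+1}P_{-1}U^{-k-1}$. Each of the two families consists of mutually orthogonal projections. Moreover, $\pi_k^+=P_k$ for $k\ge0$, $\pi_k^-=P_k$ for $k<0$, and
$$\pi_k^\pm P_j=0\quad\text{if }|j|>|k|.\tag9$$
A *block of length $d$* is a sum $\Delta$ of at most $d$ consecutive members of one family. It satisfies $\sum_{a\in\mathbb Z}U^{-a}\Delta U^a\le dI$.

**Lemma 3.** *Let $g$ be a $D$-atom and $\Delta$ a block of length $d$.*

* *(a) $\|\Delta\Gamma_g(V_1,\dots,V_n)\|_1\le C(d/D)^{1/3}\prod\|V_i\|_n$.*
* *(b) If $V_1=\Delta V_1$ or $V_n=V_n\Delta$, then*
$$\|\Gamma_g(V_1,\dots,V_n)\|_1\le C(d/D)^{1/3}\|V_1\|_2\|V_n\|_2\prod_{1<i<n}\|V_i\|.$$

*Proof.* Normalize the $V_i$, and let $m=\lceil d^{1/3}D^{2/3}\rceil$. In both parts we obtain the bound $C(m/D+(d/m)^{1/2})$, which suffices.

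(a) Let $K=\Gamma_g(V_1,\dots,V_n)$ and $\bar K=\frac1m\sum_{a=0}^{m-1}U^aKU^{-a}$. Lemma 1(b) gives $\|K-\bar K\|_1\le Cm/D$. By Cauchy–Schwarz, $\frac1m\sum_{a=0}^{m-1}\|\Delta U^a\xi\|\le(d/m)^{1/2}\|\xi\|$ for every vector $\xi$. The Schmidt expansion of $K$ therefore gives $\|\Delta\bar K\|_1\le(d/m)^{1/2}\|K\|_1$.

(b) Suppose $V_1=\Delta V_1$, and put $\bar V_1=\frac1m\sum_{a=0}^{m-1}U^aV_1U_1^{-a}$. Summands whose indices differ by at least $d$ are orthogonal in $S_2$, so $\|\bar V_1\|_2\le(2d/m)^{1/2}$. By (2) and Lemma 1(a), replacing $V_1$ by $\bar V_1$ costs at most $Cm/D$. The other case is symmetric. ∎

The next proposition shows that (E2) survives the insertion of $Q_-$, although $Q_-$ does not commute with $U$.

**Proposition 4.** *For every trigonometric polynomial $g$,*
$$|\operatorname{Tr}Q_-\Gamma_g(V_1,\dots,V_n)|\le C\|g\|_{\mathcal W}\prod\|V_i\|_n.$$

*Proof.* Assume $\|g\|_{\mathcal W}\le1$. Write $\pi_k=\pi_k^-$ and $\Lambda_g(A,B)=\operatorname{Tr}\Gamma_g(A,V_2,\dots,V_{n-1},B)$.

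The projection $\sum_k\pi_k$ commutes with $U$ and dominates $Q_-$. By truncation we may therefore assume that $V_1=\sum_j\pi_jV_1$ and $V_n=\sum_kV_n\pi_k$, both sums being finite.

We have
$$\pi_kU^{a_n}Q_-U^{a_0}\pi_j=1_{\{j+a_0<0\}}\,\pi_kU^{a_n+a_0}\pi_j,$$
and this vanishes unless $a_0+a_n=k-j$. Fix a monomial $z^m$ of $g$ and the exponents $a_1,\dots,a_{n-1}$ in (1). The integer $j+a_0$ then runs once through $[j,k]$ if $m\ge0$, and once through $(k,j)$ if $m<0$. By cyclicity of the trace,
$$\operatorname{Tr}Q_-\Gamma_g(V_1,\dots,V_n)=\sum_{j,k}\mu(j,k)\,\Lambda_g(\pi_jV_1,V_n\pi_k).$$
Here $\mu(j,k)$ is the proportion of negative numbers among the integers in $[j,k]$ if $j\le k$, or in $(k,j)$ if $j\ge k+2$. For $j=k+1$ the term $\Lambda_g$ vanishes, so $\mu$ may be chosen freely.

On the product sets $\{j<0,\ k<0\}$ and $\{j=0,\ k\le-2\}$ we have $\mu=1$, and (E2) bounds their contributions. The remaining nonzero terms have
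$$(j,k)=(-u,v-1)\quad\text{or}\quad(j,k)=(v,-u-1),\qquad u,v\ge1.$$
In both families $\mu=u/(u+v)$, and by (1) only monomials $z^m$ with $|m|\ge u+v$ contribute. We treat the first family; the second is handled in the same way.

For $l\ge0$ put $\Delta_l=\sum_{2^l\le u<2^{l+1}}\pi_{-u}$ and $\Delta_l'=\sum_{2^l\le v<2^{l+1}}\pi_{v-1}$. For $s\in\mathbb Z$ consider the $n$-linear form
$$\Phi_s(V_1,\dots,V_n)=\sum_{l\ge\max(0,-s)}\Lambda_g(\Delta_lV_1,V_n\Delta_{l+s}').$$
With independent random signs $\epsilon_l$, it equals $\mathbb E\,\Lambda_g\big(\sum\epsilon_l\Delta_lV_1,\ V_n\sum\epsilon_l\Delta'_{l+s}\big)$. By (E2), its norm is at most $C$ for the exponents $(2n-2,n-1,\dots,n-1,2n-2)$.

On the other hand, decompose $g$ into atoms. Only those with $D\ge\max(2^l,2^{l+s})$ contribute to the $l$th summand. Applying Lemma 3(b) with the shorter block and summing over $D$ bounds this summand by
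$$C2^{-|s|/3}\|\Delta_lV_1\|_2\,\|V_n\Delta'_{l+s}\|_2\prod_{1<i<n}\|V_i\|.$$
By Cauchy–Schwarz, $\Phi_s$ has norm at most $C2^{-|s|/3}$ for the exponents $(2,\infty,\dots,\infty,2)$. Multilinear interpolation, with weight $1/n$ on this last bound, gives
$$|\Phi_s(V_1,\dots,V_n)|\le C2^{-|s|/(3n)}\prod\|V_i\|_n.$$

It remains to insert $\mu$. On the $l$th summand, $\mu=x/(x+2^sy)$ with $x=u/2^l$ and $y=v/2^{l+s}$ in $[1,2]$. On $[\frac12,3]^2$ each derivative of this function is bounded uniformly in $s$. So on $[1,2]^2$ it equals $\sum_{\alpha,\beta\in\mathbb Z}c^s_{\alpha\beta}e^{i\alpha x}e^{i\beta y}$ with $\sum|c^s_{\alpha\beta}|\le C$. The factor $e^{i\alpha x}$ depends only on $u$, and $e^{i\beta y}$ only on $v$. They can therefore be absorbed into $V_1$ and $V_n$ by multiplying by contractions. Summing over $s$ completes the proof. ∎

## 5. Proof of Theorem A

The finite rank projections in the next lemma are those of the Weyl–von Neumann theorem. Their use in trace formulas goes back to Voiculescu [13].

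**Lemma 5.** *For $r\in\mathbb N$ there are operators $0\le Y_{r,M}\le I$ on $\mathcal K$ with the following properties.*

* *(i) $\|[Y_{r,M},U]\|\le C/M$, with $C$ independent of $r$.*
* *(ii) $Y_{r,M}P_k=0$ for $0\le k\le M$.*
* *(iii) $\lim_r\lim_MY_{r,M}=0$ in the strong topology.*
* *(iv) For $f\in\mathcal B$ and $N\ge M$,*
$$\|(I-Y_{r,M})Q\,\Gamma_{f_N-f_M}(V_1,\dots,V_n)\|_1\le C_r\prod\|V_i\|_n.$$

*Proof.* Let $\Pi^\pm=\sum_k\pi_k^\pm$ and $\Theta^\pm=\sum_k\varphi\big(\frac k{2rM}\big)\pi_k^\pm$. Then $\|[\Theta^\pm,U]\|\le C/(rM)$, and $\Theta^\pm\to\Pi^\pm$ strongly as $M\to\infty$.

The space $\mathcal K_0=\ker\Pi^+\cap\ker\Pi^-$ reduces $U$ and is contained in $\mathcal H$. Write it as an orthogonal sum of cyclic reducing subspaces with generators $\xi_1,\xi_2,\dots$, allowing zero vectors. Let $E_i$ be the spectral measure of $U_i$, and let $\mathcal I_M$ be the standard partition of $\mathbb T$ into $M$ equal half-open arcs. Let $F$ be the projection onto
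$$\operatorname{span}\{E_0(\sigma)\xi_j:\ \sigma\in\mathcal I_M,\ j\le r\}.$$
It commutes with each $E_0(\sigma)$, $\sigma\in\mathcal I_M$, so $\|[F,U]\|\le C/M$. Also $\operatorname{rank}FE_0(\sigma)\le r$. Put
$$G=(I-\Theta^+)\big[(I-\Theta^-)(I-\Theta^+)\big]^r,\qquad Y_{r,M}=G-F.$$
The product $G$ is a palindrome of odd length in positive contractions, so $0\le G\le I$. It is the identity on $\mathcal K_0$, so $0\le Y_{r,M}\le I$.

Properties (i) and (ii) follow from the definitions. For (iii), first let $M\to\infty$. Then $F$ tends to the projection onto the first $r$ cyclic subspaces, and $G$ tends to the corresponding product of the projections $I-\Pi^\pm$. As $r\to\infty$, both limits tend to the projection onto $\mathcal K_0$; for $G$ this is von Neumann's theorem on alternating projections.

To prove (iv), normalize $\|V_i\|_n\le1$ and let $h=f_N-f_M$. Write $I-Y_{r,M}=(I-G)+F$.

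*The term $I-G$.* By telescoping, it is a sum of $2r+1$ operators $Z\Theta^\pm$ with $\|Z\|\le1$. By (9),
$$\Theta^\pm Q=\Theta^\pm\Big(\sum_{|k|\le2rM}\pi_k^\pm-\sum_{0\le j\le2rM}P_j-\sum_{-2rM\le j<0}P_j\Big).$$
The three sums are blocks of length $5rM$. So Lemma 3(a) gives
$$\|\Theta^\pm Q\,\Gamma_h(V_1,\dots,V_n)\|_1\le C\sum_{D>M}(rM/D)^{1/3}\le C_r.$$

*The term $F=FQ$.* Let $\chi(e^{it})=\varphi(Mt)$ for $|t|\le\pi$. Then $\sum\hat\chi(a)=1$, $\sum|\hat\chi(a)|\le C$ and $\sum|a\hat\chi(a)|\le CM$. Put
$$V_i^0=\sum_a\hat\chi(a)\,U_{i-1}^aV_iU_i^{-a}.$$
By (2) and Lemma 1(a), replacing all the $V_i$ by $V_i^0$ changes $\Gamma_h$ by at most $C\sum_{D>M}M/D\le C$ in trace norm.

The operator $V_i^0$ is the double operator integral of $V_i$ with symbol $\chi(z\bar w)$. Hence $E_{i-1}(\sigma)V_i^0E_i(\sigma')=0$ whenever the Borel sets $\sigma,\sigma'$ are at arc distance at least $1/M$. If $\tilde\sigma$ denotes the $n/M$-neighbourhood of $\sigma$, it follows that
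$$E_0(\sigma)\Gamma_h(V_1^0,\dots,V_n^0)=E_0(\sigma)\Gamma_h\big(E_0(\tilde\sigma)V_1^0,\dots,E_{n-1}(\tilde\sigma)V_n^0\big).$$
Now use $\|FE_0(\sigma)\|_2\le\sqrt r$, then (E3) with $p=2$, and $\|\cdot\|_{2n}\le\|\cdot\|_n$. We obtain
$$\|F\,\Gamma_h(V_1^0,\dots,V_n^0)\|_1\le C\sqrt r\sum_{\sigma\in\mathcal I_M}\prod_{i=1}^n\|E_{i-1}(\tilde\sigma)V_i^0\|_n.$$
The arcs $\tilde\sigma$ have bounded overlap. Interpolating between the exponents $2$ and $\infty$ gives $\sum_\sigma\|E_{i}(\tilde\sigma)A\|_n^n\le C\|A\|_n^n$. Hölder's inequality now proves (iv). ∎

**High frequencies.** By Lemma 2, (6) and Lemma 5(iv), for each fixed $r$,
$$\delta_{r,M}:=\sup_{f\in\mathcal B,\ N\ge M}\|(I-Y_{r,M})Q\,\mathcal R(f_N-f_M)\|_1\to0\qquad(M\to\infty).$$
The strong topology is metrizable on bounded sets. So we can let $r=r(M)\to\infty$ slowly enough that $\delta_{r(M),M}\to0$ and $Y_M:=Y_{r(M),M}\to0$ strongly.

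Put $X_M=Q(I-Y_M)|_{\mathcal H}$. Then $0\le X_M\le I$ and $X_M\to I$ strongly. Letting $N\to\infty$ and using lower semicontinuity of the trace norm, we get
$$\sup_{f\in\mathcal B}\|X_M(R(f)-R(f_M))\|_1\le\delta_{r(M),M}\to0.\tag{10}$$
In particular, $X_MR(f)\in S_1$.

**Low frequencies.** Let $K=\mathcal R(f_M)$. By (5) and Lemma 5(ii), $Y_MQ_+K=0$, $KQ_+Y_M=0$ and $Q_-KQ_-=0$. Expanding $Q=I-Q_--Q_+$ gives
$$\operatorname{Tr}(I-X_M)R(f_M)=\operatorname{Tr}Y_MQKQ=\tau_M(K),$$
where, for any $K\in S_1$, we define
$$\tau_M(K)=\operatorname{Tr}(I-Q_-)Y_MK-\operatorname{Tr}Q_-KY_M.$$
The functionals $\tau_M$ are uniformly bounded and tend to zero pointwise. They therefore tend to zero uniformly on compact subsets of $S_1$. Hence $\sup_{f\in\mathcal B}|\tau_M(\Psi(f_M))|\to0$ for every tame $\Psi$.

Next take $K=\Gamma_{f_M}(V_1,\dots,V_n)$ with $f\in\mathcal B$. By Lemma 1(c) and Lemma 5(i), moving $Y_M$ onto the first or the last argument costs at most $C\sum_{D\le M}(D/M)\prod\|V_i\|_n$. Then (E2) and Proposition 4 give $|\tau_M(K)|\le C\prod\|V_i\|_n$, uniformly in $M$.

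Combining these two facts with Lemma 2, we obtain
$$\sup_{f\in\mathcal B}|\operatorname{Tr}(I-X_M)R(f_M)|\to0.\tag{11}$$

Now (8), (10) and (11) prove part 2. If $R(f)\in S_1$, then $\operatorname{Tr}X_MR(f)\to\operatorname{Tr}R(f)$, which proves part 1. ∎

## 6. Proof of Theorem B

The implication (1)⇒(2) is trivial.

**(2)⇒(3).** We claim that there are $C,\varepsilon>0$ such that, along all unitary paths $e^{isB}U$,
$$\|R(f)\|_1\le C\|B\|_n^n\quad\text{whenever }\|B\|_n\le\varepsilon.\tag{12}$$
Otherwise, for each $k$ choose a path with $0<\|B_k\|_n^n\le k^{-2}$ whose remainder has trace norm at least $k^2\|B_k\|_n^n$. Take the direct sum, over all $k$, of $\lfloor k^{-2}\|B_k\|_n^{-n}\rfloor$ copies of the $k$th path. Its generator is in $S_n$ and its remainder is not in $S_1$, a contradiction.

Estimate (12) is invariant under rotations of $f$. Since $f_M$ is the convolution of $f$ with a kernel of bounded $L^1$ norm, (12) holds for $f_M$, uniformly in $M$.

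Replace $B$ by $sB$, divide by $s^n$ and let $s\to0$. This bounds the right side of (3), for $m=n$, $s=0$ and $g=f_M$, by $C\|B\|_n^n$ in $S_1$. Its terms with $r<n$ satisfy the same bound, by (E1) and $f\in\mathcal A$. Hence
$$\|\Gamma_{f_M}^{U,\dots,U}(BU,\dots,BU)\|_1\le C\|B\|_n^n$$
for all self-adjoint $B\in S_n$. This extends to all $B\in S_n$. Indeed, for self-adjoint $B_1,B_2$ in the unit ball of $S_n$, the operator at $B=B_1+\lambda B_2$ is a polynomial of degree at most $n$ in $\lambda$. It is bounded on $[0,1]$, hence at $\lambda=i$.

Take $U=U_0\oplus\dots\oplus U_n$, and let $BU$ have entries $V_1,\dots,V_n$ on the superdiagonal and zeros elsewhere. The upper right corner, together with homogeneity, gives
$$\sup_M\|\Gamma_{f_M}^{U_0,\dots,U_n}(V_1,\dots,V_n)\|_1\le C\prod\|V_i\|_n.\tag{13}$$
Since $f_M^{[n]}\to f^{[n]}$ at distinct points, statement (3) follows.

**(3)⇒(1).** Statement (3) is also rotation invariant, so it holds for $f_M$ uniformly in $M$. Reduction to matrices gives (13). The scalar case of (13) shows that $\sup_M\|f_M^{(n)}\|_\infty<\infty$, so $f\in\mathcal W$. By (4), (13) and the tameness of $L$, we have $\sup_M\|R(f_M)\|_1<\infty$ along every path of type (U). Hence $R(f)\in S_1$, and Theorem A applies. ∎

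## 7. Proof of Theorem C

### A double logarithmic bound

**Proposition 6.** *If $\deg g\le d$ and $d\ge16$, then, for all unitaries $U_0,\dots,U_n$,*
$$\|\Gamma_g(V_1,\dots,V_n)\|_1\le C_n\log\log d\ \|g\|_{\mathcal W}\prod\|V_i\|_n.$$

The idea is to prove a bound in $S_q$ for some $q<1$ and interpolate it with (E3).

The usual proof of the multilinear Riesz–Thorin theorem allows target exponents below $1$. It needs only the three lines inequality
$$\|F(\theta)\|_{q_\theta}\le\sup_t\|F(it)\|_{q_0}^{1-\theta}\,\sup_t\|F(1+it)\|_{q_1}^\theta,\qquad\frac1{q_\theta}=\frac{1-\theta}{q_0}+\frac\theta{q_1},$$
for bounded analytic matrix functions on the strip, and this holds for all $q_0,q_1>0$. Indeed, $\sum_{j\le k}\log s_j(F)=\log\|\bigwedge^kF\|$ is subharmonic. So the sequence $(\log s_j(F(\theta)))_j$ is weakly majorized by its boundary averages against harmonic measure. Apply the increasing convex function $e^{q_\theta x}$, and then the inequalities of Jensen and Hölder.

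*Proof.* Let $q=2/(n+1)<1$. We first show that, for a $D$-atom $g$ and each index $i$,
$$\|\Gamma_g(V_1,\dots,V_n)\|_q\le C\|V_i\|_1\prod_{j\ne i}\|V_j\|_2.\tag{14}$$
With $r_j(\zeta)=(\zeta-U_j)^{-1}$, Cauchy's formula gives
$$\Gamma_g(V_1,\dots,V_n)=\frac1{2\pi i}\oint g(\zeta)\,r_0(\zeta)V_1r_1(\zeta)\cdots V_nr_n(\zeta)\,d\zeta,$$
where the contour is the boundary of the annulus $e^{-1/D}<|\zeta|<e^{1/D}$. On it, $|g|\le eD^{-n}$ and $\|r_j\|\le2D$.

Cut the contour into $O(D)$ arcs with midpoints $\zeta_\nu$, of lengths comparable to $1/D$ and at most $1/(4D)$. On the $\nu$th arc, expand $r_j(\zeta)=\sum_{a\ge0}(\zeta_\nu-\zeta)^ar_j(\zeta_\nu)^{a+1}$ and integrate term by term. By Hölder's inequality and the subadditivity of $\|\cdot\|_q^q$, this arc contributes an operator of $S_q$ quasi-norm at most
$$CD^{-n-1}\prod_{j<i}\|r_{j-1}(\zeta_\nu)V_j\|_2\cdot\|r_{i-1}(\zeta_\nu)V_ir_i(\zeta_\nu)\|_1\cdot\prod_{j>i}\|V_jr_j(\zeta_\nu)\|_2.$$

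Since $\sum_\nu|\zeta_\nu-z|^{-2}\le CD^2$ for $z\in\mathbb T$, we have $\sum_\nu\|r_j(\zeta_\nu)\xi\|^2\le CD^2\|\xi\|^2$, and likewise for the adjoints. So, as a sequence in $\nu$, each $S_2$ factor has $\ell^2$ norm at most $CD\|V_j\|_2$. By the Schmidt expansion of $V_i$, the $S_1$ factor has $\ell^1$ norm at most $CD^2\|V_i\|_1$. Since $\frac1q=1+\frac{n-1}2$, Hölder's inequality in $\nu$ gives (14).

Interpolating the $n$ estimates (14) with equal weights gives $\|\Gamma_g(V_1,\dots,V_n)\|_q\le C\prod\|V_i\|_{nq}$ for atoms.

Now let $\deg g\le d$ and $\|g\|_{\mathcal W}\le1$. Up to an additive constant, $g$ is a sum of $O(\log d)$ bounded multiples of atoms. Thus
$$\|\Gamma_g(V_1,\dots,V_n)\|_q\le C(\log d)^{1/q}\prod\|V_i\|_{nq}.$$
Put $\varepsilon=1/(2\log\log d)$ and $1/p=1-\varepsilon$, and define $\theta$ by $\theta/q+(1-\theta)/p=1$. Since $1/q\ge3/2$, we have $\theta\le2\varepsilon$. Interpolation with (E3) bounds the norm of $\Gamma_g:S_n\times\dots\times S_n\to S_1$ by
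$$C(\log d)^{\theta/q}\varepsilon^{-1}\le C'\log\log d.\qquad∎$$

### Part 1

Let $M_k=2^{2^{2^k}}$. Since $\|f-f_M\|_{\mathcal W}\le C\omega_f(1/M)$, Proposition 6 gives
$$\sum_{k\ge1}\|\Gamma_{f_{M_{k+1}}-f_{M_k}}(V,\dots,V)\|_1\le C\sum_{k\ge1}2^k\omega_f(1/M_k)\le C'\int_0^{1/2}\frac{\omega_f(t)\,dt}{t\log(1/t)}.$$
Since $L$ is tame, $R(f_{M_k})$ converges in $S_1$. Hence $R(f)\in S_1$, and Theorem A gives the formula.

### Part 2

The example is of the same type as those in [5, 11]. Let $w(t)=(\log\log\frac1t)^{-\alpha}$. Let $u$ be smooth on $\mathbb T\setminus\{1\}$, with $u(1)=0$ and $u(e^{it})=\operatorname{sgn}(t)w(|t|)$ for small $t\neq0$. Put $f(z)=(z-1)^nu(z)$.

Near $t=0$ we have $|\partial^kf|\le C|t|^{n-k}w(|t|)$ for $k\le n+1$. Hence $f\in C^n$ and
$$\omega_f(t)\le C\big(w(2\sqrt t)+\sqrt t\big)=O(w(t)).$$

Suppose that $f\in\mathcal M_n$. By continuity, Theorem B(3) also holds with $Z_1=\dots=Z_{n-1}=\{1\}$. Let $Z_0$ and $Z_n$ be disjoint sets of $m$ points each, and let all entries of the $V_i$ equal $1$. Then the matrix with entries
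$$f^{[n]}(z,1,\dots,1,\zeta)=\frac{(z-1)u(z)-(\zeta-1)u(\zeta)}{z-\zeta},\qquad z\in Z_0,\ \zeta\in Z_n,$$
has trace norm at most $Cm$.

Take $z_j=e^{it_j}$ and $\zeta_k=e^{-i\tau_k}$, where $t_j=m^{-2j}$, $\tau_k=m^{-2k-1}$ and $m<j,k\le2m$. Up to an error $O(1/m)$, the $(j,k)$ entry is $w(t_j)$ if $j\le k$, and $-w(\tau_k)$ if $j>k$.

Let $H=[1_{j\le k}]$, and let $\mathbf 1$ be the all-ones matrix. Up to $O(m)$ in trace norm, our matrix is $D_1H+HD_2-\mathbf 1D_2$. Here $D_1,D_2$ are diagonal, and each equals $(\log m)^{-\alpha}(I+o(1))$ in operator norm. We have $\|\mathbf 1\|_1=m$, and classically $\|H\|_1\asymp m\log m$. So the trace norm is at least $cm(\log m)^{1-\alpha}-Cm$. For large $m$ this is a contradiction.

### Part 3

Let $f\in\mathfrak F_n\cap C^n$ and $\psi=f^{(n)}$. The identity
$$(f^{(n-1)})^{[1]}(z,\zeta)=(n-1)!\sum_{k=1}^nf^{[n]}(\underbrace{z,\dots,z}_k,\zeta,\dots,\zeta)$$
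and the definition of $\mathfrak F_n$ show that the left side is the kernel of a trace class operator on $L^2(\mathbb T)$. Taking Fourier coefficients, the Hankel matrix $[\hat\psi(j+k)/(j+k+1)]_{j,k\ge0}$ is trace class. This is the mechanism of Peller's necessary condition for operator Lipschitz functions.

The positions with $j+k=4^l$ and $4^{l-1}\le j\le3\cdot4^{l-1}$, for $l\ge1$, lie in distinct rows and distinct columns. The corresponding entries are therefore absolutely summable, which gives
$$\sum_l|\hat\psi(4^l)|<\infty.\tag{15}$$

We violate (15) using the Riesz products of Salem and Zygmund. For powers of two $m\ge n$, put
$$\psi_m(e^{it})=\operatorname{Im}\prod_{m<l\le2m}\big(1+im^{-1/2}\cos4^lt\big),\qquad\psi=\sum_mm^{-1/2}\psi_m.$$
We have $\|\psi_m\|_\infty\le\sqrt e$. The spectra of the $\psi_m$ lie in the disjoint sets $\frac23\,4^{m+1}\le|k|\le\frac43\,4^{2m}$. Also $\hat\psi(4^l)=1/(2m)$ for $m<l\le2m$, so (15) fails.

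By Bernstein's inequality, the modulus of continuity of $\psi$ is at most
$$C\sum_mm^{-1/2}\min(1,16^mt)=O\big((\log\tfrac1t)^{-1/2}\big).$$
Since $\hat\psi(k)=0$ for $|k|\le n$, there is $f\in C^n$ with $f^{(n)}=\psi$. The function $\partial^nf-(iz)^n\psi$ is Lipschitz, so $\omega_f$ obeys the same bound. Thus $f\notin\mathfrak F_n$, while $f\in\mathcal M_n$ by part 1. ∎

## 8. Two consequences

**Corollary 7.** *Consider an arbitrary $S_n$-path, with $\ell$ as in case (C). If $f=g+\bar h$ with $g,h\in\mathcal W_+$, and $R(f)\in S_1$, then*
$$\operatorname{Tr}R(f)=\ell(g)+\overline{\ell(h)}.$$
*Every $f\in\mathcal A$ whose remainder is trace class along all linear $S_n$-paths has this form.*

*Proof.* We have $R(f)=R(g)+R(h)^*$. Hence $X_MR(h)^*=X_MR(f)-X_MR(g)$ is trace class. So both $R(h)X_M$ and $X_MR(h)$ are trace class, and their traces agree by Lidskii's theorem. Therefore
$$\operatorname{Tr}X_MR(f)=\operatorname{Tr}X_MR(g)+\overline{\operatorname{Tr}X_MR(h)}.$$
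Now let $M\to\infty$.

For the last statement, write $f=g+\bar h$ with $g,h$ analytic. The direct sum argument used for (12) gives $\|R(f)\|_1\le C\|T_1-T_0\|_n^n$ for small perturbations. Apply this to the scalars $T_0=z\in\mathbb D$ and $T_1=z+sc$, where $|c|=1$, and let $s\to0$. We find that $c^ng^{(n)}(z)+\bar c^{\,n}\overline{h^{(n)}(z)}$ is bounded uniformly in $z$ and $c$. Hence $g^{(n)},h^{(n)}\in H^\infty$. ∎

**Dissipative and self-adjoint operators.** Let $H_0$ and $H_0+K$ be maximal dissipative, with the sign convention $\operatorname{Im}\langle H\xi,\xi\rangle\le0$ of [4], and let $K\in S_n$. Differentiating the resolvent shows that the Cayley transforms $T_s=I+2i(H_0+sK-i)^{-1}$ form an $S_n$-path. This path is unitary if $H_0$ and $K$ are self-adjoint. So Theorems A and C(1) apply to the Taylor remainder of $\phi(H_0+sK)$, where $\phi(\lambda)=f\big(\frac{\lambda+i}{\lambda-i}\big)$.

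In particular, let $H_0$ be bounded and self-adjoint and let $K=K^*\in S_n$. Then the formula $\operatorname{Tr}R(\phi)=\int_{\mathbb R}\phi^{(n)}\eta_n\,d\lambda$ of Koplienko and of Potapov, Skripka and Sukochev [9] holds for every $\phi\in W^{n,\infty}_{\rm loc}(\mathbb R)$ whose remainder is trace class. Indeed, we may cut $\phi$ off to compact support. The functionals $\ell(f)$ and $\int\phi^{(n)}\eta_n$ agree for smooth $\phi$, and hence in general, by mollification and dominated convergence.

## References

1. M. Caspers, J. Reimann, *On the best constants of Schur multipliers of higher order divided difference functions*, arXiv:2511.06616.
2. A. Chattopadhyay, C. Coine, S. Giri, C. Pradhan, *Trace formulas for $\mathcal S^p$-perturbations and extension of Koplienko–Neidhardt trace formulas*, arXiv:2411.16426.
3. A. Chattopadhyay, C. Coine, S. Giri, C. Pradhan, *Noncommutative $L_p$-differentiability and trace formulae*, arXiv:2602.10694.
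4. A. Chattopadhyay, C. Pradhan, A. Skripka, *Higher-order trace formulas for contractive and dissipative operators*, arXiv:2407.02789.
5. C. Coine, C. Le Merdy, D. Potapov, F. Sukochev, A. Tomskova, *Peller's problem concerning Koplienko–Neidhardt trace formulae: the unitary case*, arXiv:1509.00616.
6. M. Malamud, H. Neidhardt, V. Peller, *Absolute continuity of spectral shift*, J. Funct. Anal. 276 (2019); arXiv:1802.10243.
7. V. Peller, *Multiple operator integrals and higher operator derivatives*, J. Funct. Anal. 233 (2006).
8. V. Peller, *The Lifshitz–Krein trace formula and operator Lipschitz functions*, Proc. Amer. Math. Soc. 144 (2016).
9. D. Potapov, A. Skripka, F. Sukochev, *Spectral shift function of higher order*, Invent. Math. 193 (2013), 501–538.
10. D. Potapov, A. Skripka, F. Sukochev, *Higher-order spectral shift for contractions*, Proc. London Math. Soc. 108 (2014).
11. D. Potapov, A. Skripka, F. Sukochev, A. Tomskova, *Multilinear Schur multipliers and Schatten properties of operator Taylor remainders*, Adv. Math. 320 (2017).
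12. D. Potapov, F. Sukochev, *Koplienko spectral shift function on the unit circle*, Comm. Math. Phys. 309 (2012).
13. D. Voiculescu, *On a trace formula of M. G. Krein*, Oper. Theory Adv. Appl. 24, Birkhäuser, 1987.
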